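# Exact specialization formulas for Segre numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cid-Ruiz and Cutkosky proved that a component of $\operatorname{gr}_I R$ lying over a hypersurface $V(t)$ forces one particular Segre number of $I$ to increase modulo $t$. We strengthen this in three ways. For any number of parameters, we determine exactly the first Segre number that changes, and we bound the increase at their index from below. For one parameter, over an arbitrary Noetherian local ring, we express every Segre number modulo $t$ through finitely many valuations independent of $t$. Finally, we show that the Segre numbers are the coefficients of the eventual polynomial $N\mapsto e(I+\mathfrak m^N)$. It follows that a single number controls both specialization and integral dependence.

## 1. Introduction

Let $(R,\mathfrak m,\kappa)$ be a Noetherian local ring of dimension $d$, and let $I$ be a proper ideal. Put
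$$A=\operatorname{gr}_I R,\qquad G=\operatorname{gr}_{\mathfrak m}A,\qquad G_{a,b}=\frac{I^a\mathfrak m^b+I^{a+1}}{I^a\mathfrak m^{b+1}+I^{a+1}}.$$
For a finite bigraded $G$-module $L$ of dimension at most $k$, define its multidegrees by
$$\sum_{a'\le a,\ b'\le b}\dim_\kappa L_{a',b'}=\sum_{i=0}^k\deg_{i,k-i}(L)\frac{a^ib^{k-i}}{i!(k-i)!}+\text{lower terms}\qquad(a,b\gg0).$$
The *Segre numbers* are $c_i(I,R)=\deg_{i,d-i}(G)$ [AM, GG]. We write $m_i(I,R)$ for the polar multiplicities, indexed as in [CC].

For $t\in\mathfrak m$, let $t^*$ be its class in $\mathfrak m/\mathfrak m^2$ or in $G_{0,1}$. The dimension of a prime means the dimension of its quotient ring. *Formally equidimensional* means equidimensional and universally catenary.

### Previous results

Gaffney and Gassler [GG] proved, in the analytic setting, that Segre numbers detect integral dependence and are lexicographically upper semicontinuous. They also characterized their constancy in families. Algebraic versions of the integral dependence and semicontinuity theorems are due to Polini–Trung–Ulrich–Validashti [PTUV] and Cid-Ruiz–Polini–Ulrich [CRPU].

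The strongest results I know on Segre numbers modulo a parameter are those of Cid-Ruiz and Cutkosky.

* **[CC, Theorem A].** Let $\kappa$ be infinite and $1\le i\le d-2$. Then $c_i(I,R/xR)=c_i(I,R)$ for general $x\in\mathfrak m$. If $\dim R/I<d$, then $c_i(I,R/fR)=c_{i+1}(I,R)$ for general $f\in I$.
* **[CC, Theorem B]**, which refines [PTUV, Theorem 3.3]. Let $R$ be formally equidimensional, with $\operatorname{ht}I\ge1$, $\operatorname{ht}(t)=1$ and $\operatorname{ht}(I,t)\ge2$. Suppose some minimal prime $Q$ of $A$ contains $t$, and let $s$ be the largest $\dim R/(Q\cap R)$ for such $Q$. Then $c_{d-1-s}(I,R/tR)>c_{d-1-s}(I,R)$.

### New results

Let $\mathbf t=t_1,\dots,t_r$, with $r\ge1$, be part of a system of parameters, and put $n=d-r$. Exact statements require the intersection cycle
$$\mathbf t\cdot[R]=\sum_{\mathfrak p\supseteq(\mathbf t),\ \dim R/\mathfrak p=n}e(\mathbf t;R_{\mathfrak p})[R/\mathfrak p].$$
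Segre numbers extend linearly to cycles, and
$$c_i(I,R/\mathbf tR)\ \ge\ c_i(I,\mathbf t\cdot[R]),\tag{1}$$
with equality when $\mathbf t$ is a regular sequence (see §2). Put
$$\Delta_i=c_i(I,\mathbf t\cdot[R])-c_i(I,R)\qquad(0\le i\le n).$$

We need two invariants. Call a minimal prime $Q$ of the ideal $\mathbf tA$ *excess* if $\dim A/Q>n$. Let
$$s=\max\{\dim R/(Q\cap R):Q\text{ excess}\},$$
with $s=-\infty$ if there is no excess prime. Let $\Sigma$ be the set of contractions $Q\cap R$ attaining this maximum.

Next, let $p:\operatorname{Spec}G\to\operatorname{Spec}\operatorname{gr}_{\mathfrak m}R$ be the natural map. An *excess pair* $(Z,W)$ consists of an irreducible component $Z$ of $\operatorname{Spec}G$ and an irreducible component $W$ of $Z\cap V(\mathbf t^*)$ with $\dim W>n$. Let
$$\tau=\min_{(Z,W)}\max\{d-\dim p(Z),\ n+1-\dim p(W)\},$$
with $\tau=\infty$ if there is no excess pair.

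**Theorem 1 (the first change).** *Let $R$ be formally equidimensional, and put $j=\min\{n-s,\tau\}$.*

*(a) Either $0\le j\le n$ or $j=\infty$, and the latter holds exactly when $\dim G/\mathbf t^*G=n$. We have $\Delta_i=0$ for $i<j$, and $\Delta_j>0$ if $j$ is finite.*

*(b) If $s\ge0$, then $\Delta_i\ge0$ for all $i\le n-s$, and*
$$\Delta_{n-s}\ \ge\ \sum_{\mathfrak p\in\Sigma}m_{n-s}(I_{\mathfrak p},R_{\mathfrak p})\,e(R/\mathfrak p)\ >\ 0.$$

For $r=1$, the excess primes are the minimal primes of $A$ containing $t$. So [CC, Theorem B] follows from (1) and the positivity in (b), without its hypotheses on $\operatorname{ht}I$ and $\operatorname{ht}(I,t)$.

**Theorem 2 (all indices).** *Let $R$ be any Noetherian local ring with $d\ge1$. There is a finite family of valuations*
$$v=(\alpha_v,\beta_v):R\to\mathbb Q^2_{\rm lex}\cup\{\infty\},$$
*each equipped with integers $c_0(v),\dots,c_d(v)\ge0$ and $d$-dimensional primes $Q_v\subset A$ and $P_v\subset G$. These data depend only on $(R,I)$. For every $t\in\mathfrak m$ with $\dim R/tR=d-1$, all $v(t)$ are finite and the following hold.*

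*(a) We have $c_i(I,R)=\sum_vc_i(v)$ for all $i$, and for $0\le i\le d-1$,*
$$c_i(I,t\cdot[R])=\sum_v\big(\alpha_v(t)\,c_{i+1}(v)+\beta_v(t)\,c_i(v)\big).$$

*(b) We have $v(t)\ge(0,1)$, with equality exactly when $t^*\notin P_v$. Also, $\alpha_v(t)>0$ exactly when $t\in Q_v$. If $t\in I$ and its class in $G_{1,0}$ is not in $P_v$, then $v(t)=(1,0)$.*

*(c) If a $d$-dimensional prime of $A$ contains $t$, then $\Delta_i\ge0$ for $i<d-1-s$, and $\Delta_{d-1-s}>0$.*

Part (a) extends the cutting formulas quoted above from general elements to all parameters. Those formulas correspond to the values $(0,1)$ and $(1,0)$ in (b). Part (c) extends [CC, Theorem B] to every Noetherian local ring. For $\mathfrak m$-primary $I$, part (a) is Rees's degree formula [Re2]; see also [CM].

For the last theorem, let $N_0=N_0(I,R)$ be the least positive integer such that
$$I^a\mathfrak m^b\cap I^{a+1}\subseteq I^{a+1}\mathfrak m^{b-N_0}\quad\text{for all }a,b\ge0,\tag{2}$$
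where $\mathfrak m^b=R$ for $b\le0$. It exists by the Artin–Rees lemma for $IR[IT]\subseteq R[IT]$. Put
$$C_{I,R}(N)=\sum_{i=0}^dc_i(I,R)N^{d-i}.$$

**Theorem 3 (one number suffices).**

*(a) For every $N\ge1$ we have $e(I+\mathfrak m^N;R)\le C_{I,R}(N)$, with equality for $N\ge N_0$.*

*(b) For every $N\ge N_0$ and every partial system of parameters $\mathbf t$,*
$$\sum_{i=0}^nc_i(I,R/\mathbf tR)N^{-i}\ \ge\ \sum_{i=0}^dc_i(I,R)N^{-i}.$$
*If $R$ is formally equidimensional and equality holds for one $N>N_0$, then the two sums agree term by term and $\dim G/\mathbf t^*G=n$.*

*(c) Let $R$ be formally equidimensional, and fix $N>N_0(I,R)$. Every ideal $I'\subseteq I$ satisfies $C_{I',R}(N)\ge C_{I,R}(N)$, with equality exactly when $I'$ is a reduction of $I$.*

The threshold $N_0$ does not depend on $\mathbf t$ or $I'$. Part (c) sharpens the main theorem of [PTUV] and gives it a short proof. Part (a) is in the spirit of the analytic Lê–Iomdine formulas of [Ma, CMS].

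## 2. Preliminaries

We write $\lambda$ for length and $\ell(I)=\dim A/\mathfrak mA$ for analytic spread. Dimensions of graded objects are measured at the homogeneous maximal ideal, and $\dim\varnothing=-\infty$.

**Cycles.** For a finite module $M$ of dimension at most $k$, put $[M]_k=\sum_{\dim R/\mathfrak p=k}\lambda(M_{\mathfrak p})[R/\mathfrak p]$. Hilbert–Samuel multiplicity extends linearly to $k$-cycles.

A sequence $\mathbf x$ of $r$ elements of $\mathfrak m$ meets a $k$-cycle $\gamma$ *properly* if $\dim(|\gamma|\cap V(\mathbf x))\le k-r$. In that case $\mathbf x\cdot\gamma$ is defined on each component as in §1, where $e(\mathbf x;-)$ is zero in dimension less than $r$. Standard multiplicity theory [FOV, §1.2] gives, for proper intersections,
$$\mathbf y\cdot(\mathbf x\cdot\gamma)=(\mathbf x,\mathbf y)\cdot\gamma,\qquad x\cdot[M]_k=[M/xM]_{k-1}-[0:_Mx]_{k-1}.\tag{3}$$
The order of the elements is irrelevant. In particular, $\mathbf t\cdot[R]\le[R/\mathbf tR]_n$, with equality for a regular sequence.

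**Specialization to the normal cone** (compare [Fu, §5.2]). For a proper ideal $\mathfrak a$, let $\mathcal R(M)=\bigoplus_{h\in\mathbb Z}\mathfrak a^hMu^{-h}$. The element $u$ is regular on this module, and inverting it gives $M[u^{\pm1}]$. Hence
$$[\operatorname{gr}_{\mathfrak a}M]_k=u\cdot[\mathcal R(M)]_{k+1}$$
depends only on $[M]_k$, and does so linearly. This defines a map $\operatorname{sp}_{\mathfrak a}$ on cycles that commutes with finite push-forward. The same applies to graded modules.

For a $k$-cycle $\gamma$ we thus have
$$c_i(I,\gamma)=\deg_{i,k-i}(\operatorname{sp}_{\mathfrak m}\operatorname{sp}_I\gamma).$$
This is nonnegative for effective $\gamma$, which proves (1).

**Standard facts.**

* **(F1)** If $Q\subset A$ is a homogeneous prime and $\mathfrak p=Q\cap R$, then $\dim A/Q=\dim R/\mathfrak p+\dim\big((A/Q)\otimes_R\kappa(\mathfrak p)\big)$.
* **(F2)** If $R$ is formally equidimensional, then $A$, $G$ and $\operatorname{gr}_{\mathfrak m}R$ are equidimensional of dimension $d$. Indeed, each is a hypersurface in an equidimensional catenary extended Rees algebra.
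* **(F3)** (Rees [Re1].) In a formally equidimensional ring, if $J'\subseteq J$ are $\mathfrak m$-primary and have the same multiplicity, then $J'$ is a reduction of $J$.
* **(F4)** ([AM, Proposition 2.3].) We have $c_i(I,R)=0$ for $i>\ell(I)$.

Passing to $R[z]_{\mathfrak mR[z]}$ preserves all hypotheses and invariants in Theorems 1 and 3. In §3 and §5 we therefore assume that $\kappa$ is infinite.

## 3. Proof of Theorem 1

### General elements

Write $I=(f_0,\dots,f_\nu)$ and take general linear combinations $g_1,\dots,g_d$ of these generators. Their coefficients define hyperplanes $H_1,\dots,H_d$ in $\mathbb P^\nu_S$ for every $R$-algebra $S$. Put $H^k=H_1\cap\dots\cap H_k$, with $H^0=\mathbb P^\nu_S$.

We will impose finitely many nonempty open conditions on the coefficients of each successive $g_i$, possibly over different fields that are $R$-algebras. These can be met simultaneously. Take a large finite set $\Omega\subset R$ whose elements are distinct modulo $\mathfrak m$. It injects into each of these fields, and a nonzero polynomial of degree $\delta$ vanishes on at most a fraction $\delta/|\Omega|$ of $\Omega^{\nu+1}$.

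**Lemma 4.** *Let $S$ be a Noetherian $R$-algebra of finite dimension, and let $Y\subseteq\mathbb P^\nu_S$ be closed. For general hyperplanes:*

1. *$\dim(Y\cap H^k)\le\dim Y-k$.*
2. *If $Y'\subset Y$ is a given nowhere dense closed subset, then $Y'\cap H^k$ is nowhere dense in $Y\cap H^k$.*
3. *Suppose $S$ is of finite type over $\kappa$, $Y$ is irreducible, and the generic fibre of $Y$ over its image in $\operatorname{Spec}S$ has dimension at most $k$. Then every component of $Y\cap H^k$ has image of dimension $\dim Y-k$.*

*Proof.* For (1) and (2), it suffices by induction to take $k=1$. Choose $H_1$ to avoid the generic points of $Y$ and $Y'$. This gives (1). A component of $Y\cap H_1$ contained in $Y'$ would have codimension at least two in a component of $Y$, contradicting the principal ideal theorem. This gives (2).

For (3), consider the incidence variety
$$\mathcal Y=\{(y,H_1,\dots,H_k):y\in H^k\}\subseteq Y\times\mathbb A^{(\nu+1)k}.$$
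It is a vector bundle of rank $\nu k$ over $Y$, so it is irreducible. Its map to $\operatorname{Spec}S\times\mathbb A^{(\nu+1)k}$ is quasi-finite somewhere, because a geometric point of a fibre of dimension at most $k$ can be isolated by $k$ linear forms vanishing there.

The non-quasi-finite locus therefore has dimension less than $\dim Y+\nu k$. Its general fibre over $\mathbb A^{(\nu+1)k}$ has dimension less than $\dim Y-k$. Every component of $Y\cap H^k$ has dimension $\dim Y-k$, so it is generically finite over its image. ∎

For an effective $k$-cycle $\gamma$, the Stückrad–Vogel algorithm defines $(k-i)$-cycles by
$$\gamma=\Lambda_0+\Gamma_0,\qquad g_i\cdot\Gamma_{i-1}=\Lambda_i+\Gamma_i.$$
Here $\Lambda_i$ collects the components inside $V(I)$, and $\Gamma_i$ collects the others. We use the following known result ([CRPU, Theorem C]; see also [AM] and [CC]). For general $g_i$,
$$c_i(I,\gamma)=e(\Lambda_i),\qquad\text{and}\qquad m_i(I,R)=e(\Gamma_i)\ \text{ when }\gamma=[R]_d.\tag{4}$$

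From now on, $\Lambda_i,\Gamma_i$ refer to $[R]$, and $\bar\Lambda_i,\bar\Gamma_i$ refer to $\mathbf t\cdot[R]$. We choose the same $g_i$ for both, and we choose them general for $I_{\mathfrak p}$ for each $\mathfrak p\in\Sigma$.

Steps 1 and 2 below extend the surface excess argument of [CC]. Conservation-of-number arguments of this kind also underlie [GG] and Gaffney's multiplicity-polar theorem.

### Step 1: where the polar cycles meet $V(I,\mathbf t)$

Let $\pi:B=\operatorname{Proj}R[IT]\to\operatorname{Spec}R$ be the blow-up, and let $E=\operatorname{Proj}A$. Since $R$ is equidimensional and catenary, $|\Gamma_i|$ is the closure of $V(g_1,\dots,g_i)\setminus V(I)$. Lemma 4(2), applied to $E\subset B$, gives $|\Gamma_i|=\pi(B\cap H^i)$. Hence
$$|\Gamma_i|\cap V(I,\mathbf t)=\bigcup_Q\pi\big(\operatorname{Proj}(A/Q)\cap H^i\big),$$
where $Q$ runs over the minimal primes of $\mathbf tA$.

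A non-excess $Q$ contributes a set of dimension at most $n-1-i$. An excess $Q$ contributes a subset of $V(Q\cap R)$, of dimension at most $s$. If $Q$ is excess and $\mathfrak p=Q\cap R\in\Sigma$, then by (F1) the fibre of $\operatorname{Proj}(A/Q)$ over $\mathfrak p$ has dimension at least $n-s$. That fibre therefore meets $H^{n-s}$.

We conclude:

* For $i<n-s$, the set $|\Gamma_i|\cap V(I,\mathbf t)$ has dimension less than $n-i$.
* For $i=n-s$, it has dimension $s$, and its $s$-dimensional components are exactly the $V(\mathfrak p)$ with $\mathfrak p\in\Sigma$.

### Step 2: an identity of cycles

We claim that for $0\le i\le\min\{n,n-s\}$, the sequence $\mathbf t$ meets $\Lambda_i$ and $\Gamma_i$ properly, and
$$\bar\Lambda_i+\bar\Gamma_i=\mathbf t\cdot\Lambda_i+\mathbf t\cdot\Gamma_i.$$
This is clear for $i=0$. Suppose it holds for $i-1$. By Step 1, no component of $\mathbf t\cdot\Gamma_{i-1}$ lies in $V(I)$, so $\bar\Gamma_{i-1}=\mathbf t\cdot\Gamma_{i-1}$. By catenarity, this cycle has support $|\Gamma_{i-1}|\cap V(\mathbf t)$. Since $g_i$ meets it properly, $(\mathbf t,g_i)$ meets $\Gamma_{i-1}$ properly. Now (3) gives $g_i\cdot\bar\Gamma_{i-1}=\mathbf t\cdot(g_i\cdot\Gamma_{i-1})$, which is the claim for $i$.

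Take the parts supported in $V(I)$ and apply Step 1 and (4). In the same range of $i$ we obtain
$$\Delta_i=\big(e(\mathbf t\cdot\Lambda_i)-e(\Lambda_i)\big)+
\begin{cases}0,&i<n-s,\\ \displaystyle\sum_{\mathfrak p\in\Sigma}e\big(\mathbf t;(\Gamma_i)_{\mathfrak p}\big)\,e(R/\mathfrak p),&i=n-s.\end{cases}\tag{5}$$
For $\mathfrak p\in\Sigma$, the localization $(\Gamma_{n-s})_{\mathfrak p}$ is a nonzero effective $r$-cycle. By (4) for $R_{\mathfrak p}$,
$$e\big(\mathbf t;(\Gamma_{n-s})_{\mathfrak p}\big)\ge e\big((\Gamma_{n-s})_{\mathfrak p}\big)=m_{n-s}(I_{\mathfrak p},R_{\mathfrak p})>0.\tag{6}$$

### Step 3: the first term of (5)

For closed $Y\subseteq\operatorname{Spec}R$, let $\operatorname{TC}(Y)\subseteq\operatorname{Spec}\operatorname{gr}_{\mathfrak m}R$ be its tangent cone. We claim that $e(\mathbf t\cdot\Lambda_i)\ge e(\Lambda_i)$, with equality exactly when
$$\dim\big(\operatorname{TC}(|\Lambda_i|)\cap V(\mathbf t^*)\big)\le n-i.\tag{7}$$

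It suffices to treat one component $\operatorname{Spec}D$ of $\Lambda_i$. If $\mathbf y$ consists of $n-i$ elements generating a reduction of the maximal ideal of $D/\mathbf tD$, then
$$e(\mathbf t\cdot[D])=e(\mathbf t,\mathbf y;D)\ge e(D).$$
If equality holds, then $(\mathbf t,\mathbf y)$ is a reduction of $\mathfrak mD$ by (F3). Hence $\mathbf t^*$ is part of a system of parameters of $\operatorname{gr}_{\mathfrak m}D$. Conversely, if $\mathbf t^*$ is part of such a system, complete it by linear forms $\mathbf y^*$. Then $(\mathbf t,\mathbf y)$ is a reduction of $\mathfrak mD$, and equality holds.

This proves the claim. Together with (5) and (6), it proves Theorem 1(b).

### Step 4: tangent cones of the Segre cycles

For an irreducible bihomogeneous closed set $W\subseteq\operatorname{Spec}G$, put $\phi(W)=\dim W-\dim p(W)$. Let $\mathbb PW$ be its Proj with respect to the first grading, and set
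$$W^{(0)}=p(W),\qquad W^{(i)}=p(\mathbb PW\cap H^{i-1})\quad(i\ge1).$$
We use this notation for only finitely many $W$. We have
$$\dim W^{(i)}\le\min\{\dim W-i,\ \dim p(W)\},\qquad W^{(i)}=p(W)\ \text{ if }\phi(W)\ge i.\tag{8}$$
The first assertion follows from Lemma 4(1). For the second, when $i\ge1$, all fibres of $\mathbb PW\to p(W)$ have dimension at least $i-1$ and so meet $H^{i-1}$.

With $Z$ running over the components of $\operatorname{Spec}G$, we claim that
$$\operatorname{TC}(|\Lambda_i|)=\bigcup_{\phi(Z)\le i}Z^{(i)}.\tag{9}$$

Put $Y_0=V(I)$, and put $Y_i=|\Gamma_{i-1}|\cap V(I)=\pi(E\cap H^{i-1})$ for $i\ge1$. Then $\dim Y_i\le d-i$, and $|\Lambda_i|$ is the union of the $(d-i)$-dimensional components of $Y_i$. By (F2), applied to each component, $\operatorname{TC}(|\Lambda_i|)$ is the union of the $(d-i)$-dimensional components of $\operatorname{TC}(Y_i)$.

We next show that $\operatorname{TC}(Y_i)=\bigcup_ZZ^{(i)}$. For $i=0$ this holds because $G_{0,*}=\operatorname{gr}_{\mathfrak m}(R/I)$. For $i\ge1$, consider the projective map
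$$\rho:\mathcal E=\operatorname{Proj}A[\mathfrak mu^{-1},u]\longrightarrow\operatorname{Spec}R[\mathfrak mu^{-1},u],$$
where Proj refers to the grading of $A$. By Lemma 4(2), the locus $u\ne0$ is dense in $\mathcal E\cap H^{i-1}$. So $\rho(\mathcal E\cap H^{i-1})$ is the closure of $Y_i\times\mathbb G_m$. This closure meets $u=0$ in $\operatorname{TC}(Y_i)$, while the locus $u=0$ in $\mathcal E$ is $\operatorname{Proj}G$. The equality follows.

Finally, if $\phi(Z)>i$, then $\dim Z^{(i)}\le\dim p(Z)<d-i$. If $\phi(Z)\le i$, then $Z^{(i)}$ is empty or of pure dimension $d-i$. This is clear for $i=0$ and is Lemma 4(3) for $i\ge1$. This proves (9).

### Step 5: the first index at which (7) fails

Suppose (7) fails for some $i\le n$. By (9), there are $Z$ with $\phi(Z)\le i$ and a component $W$ of $Z\cap V(\mathbf t^*)$ with $\dim W^{(i)}\ge n+1-i$. By (8), $\dim W>n$ and $\dim p(W)\ge n+1-i$. Thus $(Z,W)$ is an excess pair, and $\tau\le i$.

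Conversely, let $(Z,W)$ be an excess pair attaining $\tau$. The set $V(\mathbf t^*)\subseteq\operatorname{Spec}G$ is a union of fibres of $p$. So near a general point of $W$, the fibres of $p|_W$ and $p|_Z$ agree, and hence $\phi(W)\ge\phi(Z)$. Also $\phi(W)\ge n+1-\dim p(W)$. Therefore $\phi(W)\ge\tau$. By (8) and (9),
$$p(W)=W^{(\tau)}\subseteq\operatorname{TC}(|\Lambda_\tau|)\cap V(\mathbf t^*).$$
Since $\dim p(W)\ge n+1-\tau$, condition (7) fails for $i=\tau$.

If $s\ge0$, then $0\le j\le n$, because $s\le\dim R/\mathbf tR=n$. Suppose $s=-\infty$ and $\tau$ is finite. The fibre of $p$ over the vertex has dimension $\ell(I)$, so
$$\tau\le\phi(W)\le\ell(I)\le\dim A/\mathbf tA\le n.$$
Thus a finite $j$ always lies in the range of (5). By (5), (6) and Step 3, $\Delta_i=0$ for $i<j$, and $\Delta_j>0$ if $j$ is finite.

Lastly, $\tau=\infty$ exactly when $\dim G/\mathbf t^*G=n$. This condition also forces $s=-\infty$, because $\operatorname{gr}_{\mathfrak m}(A/\mathbf tA)$ is a quotient of $G/\mathbf t^*G$. Theorem 1 is proved. ∎

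## 4. Proof of Theorem 2

The idea is that a principal divisor specializes to a sum of principal divisors on the normal cone. We apply this twice and then read off bidegrees.

We use the reciprocity law for tame symbols ([Ka]; [St, "A key lemma"]). Let $S$ be an excellent normal domain and $\xi,\eta\in\operatorname{Frac}(S)^\times$. Write $w_{\mathfrak P}$ for the normalized valuation of a height one prime $\mathfrak P$. Then, as cycles,
$$\sum_{\operatorname{ht}\mathfrak P=1}\operatorname{div}_{S/\mathfrak P}\big(\xi^{w_{\mathfrak P}(\eta)}\eta^{-w_{\mathfrak P}(\xi)}\bmod\mathfrak P\big)=0.\tag{10}$$

### One specialization

Let $D$ be a $d$-dimensional $\mathbb N$-graded domain, finitely generated over a complete local ring $D_0$. We allow $D=D_0$. Let $\mathfrak a\subset D$ be generated by a proper ideal of $D_0$, possibly zero.

Put $\mathcal D=D[\mathfrak au^{-1},u]$, with an additional grading in which $\deg u=-1$. Its normalization $S$ is finite over $\mathcal D$ and inherits both gradings. For each minimal prime $\mathfrak P$ of $uS$, put
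$$w=w_{\mathfrak P},\qquad e_w=w(u),\qquad D_w=S/\mathfrak P.$$
Since $\mathcal D$ is universally catenary, $D_w$ has dimension $d$. It is a graded domain, finite over $\operatorname{gr}_{\mathfrak a}D$. Hence its degrees are nonnegative and its degree zero part is complete local.

For $\xi\in\operatorname{Frac}(D)^\times$, let $\partial_w\xi\in\operatorname{Frac}(D_w)^\times$ be the residue of $\xi^{e_w}u^{-w(\xi)}$. If $\xi$ is a homogeneous fraction of degree $a$, then $\partial_w\xi$ is a homogeneous fraction of degree $e_wa$ in the old grading and $w(\xi)$ in the new one.

**Lemma 5.** *For a nonzero homogeneous fraction $\xi$, the following hold after push-forward to $\operatorname{gr}_{\mathfrak a}D$:*
$$\operatorname{sp}_{\mathfrak a}[D]=\sum_we_w[D_w],\qquad \operatorname{sp}_{\mathfrak a}(\operatorname{div}_D\xi)=\sum_w\operatorname{div}_{D_w}(\partial_w\xi).$$

*Proof.* The $\mathcal D$-module $S$ is torsion-free of rank one, so $[\mathcal D/u\mathcal D]_d=[S/uS]_d$ by (3). This is the first identity.

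Apply (10) with $\eta=u$. A prime not containing $u$ contributes $-w_{\mathfrak P}(\xi)\,u\cdot[S/\mathfrak P]$. Hence
$$\sum_w\operatorname{div}_{D_w}(\partial_w\xi)=u\cdot\Xi,$$
where $\Xi$ is the push-forward to $\mathcal D$ of $\sum_{u\notin\mathfrak P}w_{\mathfrak P}(\xi)[S/\mathfrak P]$.

The divisor $\operatorname{div}_S\xi$ pushes forward to $\operatorname{div}_{\mathcal D}\xi$. So $\Xi$ is the closure of the divisor of $\xi$ on $\mathcal D[u^{-1}]=D[u^{\pm1}]$. That is,
$$\Xi=\sum_{\operatorname{ht}\mathfrak p=1}\operatorname{ord}_{\mathfrak p}(\xi)[\mathcal R(D/\mathfrak p)].$$
By definition, $u\cdot\Xi=\operatorname{sp}_{\mathfrak a}(\operatorname{div}_D\xi)$. ∎

### The valuations

For each $d$-dimensional prime $\mathfrak q$ of $\hat R$, apply the construction to $D=\hat R/\mathfrak q$ and $\mathfrak a=ID$. This gives valuations $w$ and $\mathbb N$-graded domains $D_w$. Apply it again to each $D_w$ and $\mathfrak mD_w$. This gives valuations $w'$ and bigraded domains $(D_w)_{w'}$, finite over $G$.

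Our family is indexed by the triples $v=(\mathfrak q,w,w')$. Put $G_v=(D_w)_{w'}$ and
$$c_i(v)=\lambda(\hat R_{\mathfrak q})\,e_we_{w'}\deg_{i,d-i}(G_v),\qquad Q_v=\ker(A\to D_w),\qquad P_v=\ker(G\to G_v).$$
Both primes have dimension $d$. For $Q_v$, note that $D_w$ is finite over $(A/Q_v)\otimes_R\hat R$, which has the same dimension as $A/Q_v$.

Set $v(x)=\infty$ for $x\in\mathfrak q$. Otherwise set
$$v(x)=\left(\frac{w(x)}{e_w},\ \frac{w'(\partial_wx)}{e_we_{w'}}\right).$$
This formula defines a homomorphism on $\operatorname{Frac}(D)^\times$. When $w(x)=0$ it gives $(0,w'(\bar x)/e_{w'})$, where $\bar x$ is the residue of $x$. So $v$ is a valuation, namely a rescaling of the composite of $w$ and $w'$. A parameter $t$ lies in no $\mathfrak q$, so $v(t)$ is finite.

**Proof of (a).** The first identity of Lemma 5, used twice, gives $c_i(I,R)=\sum_vc_i(v)$.

By (3), completion does not change $c_i(I,t\cdot[R])$. We have $t\cdot[\hat R]=\sum_{\mathfrak q}\lambda(\hat R_{\mathfrak q})\operatorname{div}_{\hat R/\mathfrak q}(t)$. The second identity of Lemma 5, used twice, gives
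$$\operatorname{sp}_{\mathfrak m}\operatorname{sp}_I(t\cdot[\hat R])=\sum_v\lambda(\hat R_{\mathfrak q})\operatorname{div}_{G_v}(\partial_{w'}\partial_wt).\tag{11}$$
The fraction $\partial_{w'}\partial_wt$ has bidegree
$$\big(e_{w'}w(t),\ w'(\partial_wt)\big)=e_we_{w'}\,v(t).$$

For a nonzero $h\in G_v$ of bidegree $(a,b)$, the exact sequence $0\to G_v(-a,-b)\to G_v\to G_v/hG_v\to0$ gives
$$\deg_{i,d-1-i}(\operatorname{div}h)=a\deg_{i+1,d-1-i}(G_v)+b\deg_{i,d-i}(G_v).$$
By subtraction, the same holds for bihomogeneous fractions. Applying $\deg_{i,d-1-i}$ to (11) proves (a).

**Proof of (b).** We have $w(t)\ge0$, and $w(t)>0$ exactly when $t$ maps to zero in $D_w$, that is, when $t\in Q_v$. In that case $v(t)>(0,1)$ and $t^*\in P_v$.

Otherwise $0\ne\bar t\in\mathfrak mD_w$. Let $u'$ be the variable of the second construction. Then $\bar t/u'$ lies in the second extended Rees algebra, so $w'(\bar t)\ge e_{w'}$. Equality holds exactly when the image of $\bar t/u'$ in $G_v$ is nonzero, and that image is the image of $t^*$.

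Finally, let $t\in I$ have class outside $P_v$. Then $t/u$ has a nonzero image $\theta\in D_w$, and $\theta$ has a nonzero image in $G_v$. So $w(t)=e_w$, $\partial_wt=\theta^{e_w}$ and $w'(\theta)=0$. Thus $v(t)=(1,0)$.

**Proof of (c).** For a $d$-dimensional prime $Q$ of $A$, put $c_i(Q)=\deg_{i,d-i}\operatorname{gr}_{\mathfrak m}(A/Q)$. On $\hat A=A\otimes_R\hat R$, flatness and Lemma 5 give
$$\sum_Q\lambda(A_Q)[\hat A/Q\hat A]_d=[\hat A]_d=\sum_{\mathfrak q,w}\lambda(\hat R_{\mathfrak q})e_w[D_w].$$
Keep the components contracting to a given $Q$, and apply $\deg_{i,d-i}\circ\operatorname{sp}_{\mathfrak m}$. This yields
$$\sum_{Q_v=Q}c_i(v)=\lambda(A_Q)\,c_i(Q).\tag{12}$$

Let $L=A/Q$, $\mathfrak p=Q\cap R$ and $s_Q=\dim R/\mathfrak p$. The numbers $c_i(Q)$ are read from the eventual polynomial $\sum_{k\le a}\lambda(L_k/\mathfrak m^{b+1}L_k)$. For fixed large $a$, it has degree $s_Q$ in $b$, with leading coefficient
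$$\frac{e(R/\mathfrak p)}{s_Q!}\sum_{k\le a}\operatorname{rank}_{R/\mathfrak p}L_k.$$
By (F1), this coefficient has degree $d-s_Q$ in $a$. Hence
$$c_i(Q)=0\ \text{ for }i<d-s_Q,\qquad c_{d-s_Q}(Q)>0.\tag{13}$$

Now let $i\le d-1-s$. By (12) and (13), $c_i(v)=0$ whenever $t\in Q_v$. Parts (a) and (b) give
$$\Delta_i=\sum_{t\in Q_v}\alpha_v(t)\,c_{i+1}(v)+\sum_{t\notin Q_v}(\beta_v(t)-1)\,c_i(v),$$
and every term is nonnegative. For $i=d-1-s$, the first sum is positive by (12) and (13). ∎

## 5. Proof of Theorem 3

Fix $N\ge1$ and put $J=I+\mathfrak m^N$. The ideals
$$F_k=\sum_{a\ge0}I^a\mathfrak m^{k-Na}$$
form a multiplicative filtration with $F_{Nk}=J^k$.

**Proof of (a).** Filter $R/F_k$ by the powers of $I$. The $a$-th factor is $I^a/(I^{a+1}+F_k\cap I^a)$, which is a quotient of $I^a/(I^{a+1}+I^a\mathfrak m^{k-Na})$. Therefore
$$\lambda(R/F_k)\le\sum_{Na+b<k}\dim_\kappa G_{a,b}.\tag{14}$$

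For $N\ge N_0$, equality holds in (14), because then
$$F_k\cap I^a=\sum_{a'\ge a}I^{a'}\mathfrak m^{k-Na'}.$$
We prove this by induction on $a$, the case $a=0$ being the definition. Intersecting the formula for $a$ with $I^{a+1}$ gives
$$F_k\cap I^{a+1}=(I^a\mathfrak m^{k-Na}\cap I^{a+1})+\sum_{a'>a}I^{a'}\mathfrak m^{k-Na'}.$$
By (2), the first summand lies in $I^{a+1}\mathfrak m^{k-N(a+1)}$, which completes the induction.

It remains to estimate the right side of (14). Passing to an initial ideal shows that $G$ has the bigraded Hilbert function of a monomial quotient of a standard bigraded polynomial ring. That quotient has a finite filtration by shifted polynomial rings in at most $d$ of the variables. By the definition of multidegrees, exactly $c_i(I,R)$ of these factors have $i$ variables of degree $(1,0)$ and $d-i$ variables of degree $(0,1)$.

Each such factor contributes $k^d/(d!N^i)+o(k^d)$ to the right side of (14). Factors with fewer than $d$ variables contribute $o(k^d)$. Replacing $k$ by $Nk$ and letting $k\to\infty$ proves (a).

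**The associated graded ring of $F$.** Let $N>N_0$. By (2), $I^a\mathfrak m^b\cap I^{a+1}\subseteq F_{Na+b+1}$. So the inclusions $I^a\mathfrak m^b\subseteq F_{Na+b}$ induce a surjective ring homomorphism $G\to\operatorname{gr}_FR$, sending $G_{a,b}$ to degree $Na+b$. Equality in (14) shows that it is an isomorphism.

If $J'$ is a reduction of $J$, then $F_{N(k+1)}=J'F_{Nk}$ for large $k$. Hence:

$(\ast)$ *The degree $N$ classes of generators of $J'$ generate an ideal of $G\cong\operatorname{gr}_FR$ with zero-dimensional quotient.*

**Proof of (b).** Choose $\mathbf h=h_1,\dots,h_n\in J$ generating a reduction of $J$ modulo $\mathbf t$. Use the inequality in (a) for $R/\mathbf tR$ and the equality in (a) for $R$:
$$\begin{aligned}N^rC_{I,R/\mathbf tR}(N)&\ge N^re(\mathbf h;R/\mathbf tR)\ge N^re(\mathbf t,\mathbf h;R)\\&=e(t_1^N,\dots,t_r^N,\mathbf h;R)\ge e(J;R)=C_{I,R}(N).\end{aligned}$$
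Dividing by $N^d$ gives the inequality in (b).

Suppose equality holds, $N>N_0$, and $R$ is formally equidimensional. By (F3), $(t_1^N,\dots,t_r^N,\mathbf h)$ is a reduction of $J$. By $(\ast)$, $\dim G/\mathbf t^*G=n$.

In particular $\ell(I)\le n$, so $c_i(I,R)=0$ for $i>n$ by (F4). Theorem 1(a) and (1) give $c_i(I,R/\mathbf tR)\ge c_i(I,R)$ for $i\le n$. Equality of the weighted sums now forces equality of all terms.

**Proof of (c).** By (a),
$$C_{I',R}(N)\ge e(I'+\mathfrak m^N;R)\ge e(J;R)=C_{I,R}(N).$$
If equality holds, then $I'+\mathfrak m^N$ is a reduction of $J$ by (F3). Reduce $(\ast)$ modulo $G_{0,1}$. This shows that the image of $I'$ in degree one of the fibre ring $\bigoplus_aI^a/\mathfrak mI^a$ generates an ideal with zero-dimensional quotient. By Nakayama's lemma, $I'$ is a reduction of $I$.

Conversely, if $I'$ is a reduction of $I$, then $e(I'+\mathfrak m^k;R)=e(I+\mathfrak m^k;R)$ for all $k\ge1$. By (a), the two polynomials coincide. ∎

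Theorem 3(a) also reduces the principle of specialization of integral dependence to Teissier's classical argument for equimultiple ideals, recalled in [GG, §1]. The base may be singular, and neither flatness nor a height condition on $I$ is needed. Compare [GG, Theorem 4.7] and [PTUV, Theorem 4.4].

**Corollary 6.** *Let $R$ be formally equidimensional, and let $(T,\mathfrak n)\to R$ be a local homomorphism from a Noetherian local domain. Suppose that $T\to R/\mathfrak P$ is an isomorphism for some prime $\mathfrak P\supseteq I$, and that $R_0=R/\mathfrak nR$ has dimension $n=d-\dim T$. Then*
$$(c_i(I,R_0))_{i=0}^n\ \ge_{\rm lex}\ (c_i(I,R_{\mathfrak P}))_{i=0}^n.$$
*If equality holds, every $f\in R$ that is integral over $IR_{\mathfrak P}$ is integral over $I$.*

*Proof.* Extending both rings as in §2, we may assume that the residue field is infinite. Let $\mathbf t$ be a system of parameters of $T$, and put $\varepsilon=e(\mathbf t;T)$. For every minimal prime $\mathfrak q$ of $\mathfrak nR$,
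$$\lambda\big(R_{\mathfrak q}/(\mathbf t)^kR_{\mathfrak q}\big)\le\lambda\big(T/(\mathbf t)^k\big)\,\lambda\big((R_0)_{\mathfrak q}\big).$$
Hence $\mathbf t\cdot[R]\le\varepsilon[R_0]$.

Let $N\gg0$ and $K=I+\mathfrak P^N$. Since $\mathfrak PR_0$ is the maximal ideal of $R_0$, we can choose $h_1,\dots,h_n\in K$ generating a reduction of $KR_0$. By Theorem 3(a) and (3),
$$\varepsilon\,C_{I,R_0}(N)\ge e(\mathbf t,\mathbf h;R)=\sum_{\mathfrak p\in\operatorname{Min}(\mathbf h)}e(\mathbf h;R_{\mathfrak p})\,e(\mathbf t;R/\mathfrak p)\ge\varepsilon\,e(K;R_{\mathfrak P})=\varepsilon\,C_{I,R_{\mathfrak P}}(N).$$
Letting $N\to\infty$ gives the lexicographic inequality.

If equality holds, then $\mathfrak P$ is the only minimal prime of $(\mathbf h)$, and $(\mathbf h)R_{\mathfrak P}$ is a reduction of $KR_{\mathfrak P}$ by (F3). In a formally equidimensional ring, the integral closure of an $n$-generated ideal of height $n$ is unmixed [SH, Theorem 5.4.1]. So $\overline{(\mathbf h)}$ is $\mathfrak P$-primary, and therefore
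$$f\in\overline{(\mathbf h)}\subseteq\overline{I+\mathfrak m^N}.$$
This holds for all large $N$, and $\bigcap_N\overline{I+\mathfrak m^N}=\overline I$ [SH, Corollary 6.8.5]. ∎

## 6. Examples

Let $k$ be an infinite field. The Segre numbers below are computed from (4).

**The index in [CC] need not be the first change.** Let $R=k[[x,y,z]]$ and $I=x\mathfrak m$. The Segre numbers are $(0,1,1,2)$, and the minimal primes of $A$ contract to $(x)$ and $\mathfrak m$. For $t\in\mathfrak m\setminus(x)$,
$$c_1(I,R/tR)=\operatorname{ord}(t|_{x=0}),\qquad c_2(I,R/tR)=\operatorname{ord}(t|_{x=0})+\operatorname{ord}(t),$$
which illustrates Theorem 2(a). For $t=x+y^2$ we have $s=0$, so [CC, Theorem B] detects an increase at index $2$. The first increase occurs at $\tau=1$.

**For several parameters, the minimal primes of $A$ do not suffice.** Let
$$R=k[[x,y,t_1,t_2]]/(xt_1-yt_2+x^2+y^3),\qquad I=(x,y).$$
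Then $A=k[[t_1,t_2]][X,Y]/(Xt_1-Yt_2)$ is a domain dominating the parameter space. Nevertheless, $A/\mathbf tA=k[X,Y]$ has dimension $2>n=1$, so $s=0$. As Theorem 1 predicts, $c_1(I,R/\mathbf tR)=2>1=c_1(I,R)$.

**The bounds are sharp.** Let $R=k[[x,y,t]]$ and $I=(x,ty^q)$ with $q\ge1$. The Segre numbers are $(0,0,q+1,0)$ on $R$ and $(0,1,0)$ on $R/tR$. Here $n-s=1$, and $\Delta_1=1$ attains the bound in Theorem 1(b). Since $\Delta_2=-(q+1)$, the range $i\le n-s$ in that theorem cannot be enlarged.

The two generators of $I$ are coprime monomials of degree at most $q+1$. If a product of $a$ generators divides a monomial of $I^{a+1}$, then so does that product times one more generator. Hence $N_0\le q+1$.

The inequality in Theorem 3(b) reads $1/N\ge(q+1)/N^2$. It fails for $N\le q$, so $N_0=q+1$. At $N=N_0$ it is an equality, although the Segre numbers differ. Both thresholds in Theorem 3(b) are therefore optimal.
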